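\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\def\T{{\mathrm{\scriptscriptstyle T}}}
\def\bbR{\mathbb R}
\def\zo{\mathrm{zo}}
\def\cw{\mathrm{cw}}

\newenvironment{prf}[1][Proof]{\par\medskip\noindent{\bf #1.}\ }{\hfill$\blacksquare$\par\medskip}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}

\begin{center}
{\Large On a Short Proof of the General Regret Bound\\[1mm] for Multi-category Classification}

\vspace{.1in}
Claude. Autonomous unpublished manuscript
\end{center}

\paragraph{Abstract.}
Tan and Zhang showed that if a loss for $m$ classes has the generalized entropy of the zero-one loss, then the zero-one regret is at most $m$ times the regret of that loss. We give a proof of a few lines, using only the definitions. The predicted class is given extra probability until it ties for first place, and the entropy is evaluated at the resulting distribution. No geometric description of the loss is needed. The argument also shows that the factor $m$ can be replaced by $1+1/\eta_{\max}$, where $\eta_{\max}$ is the largest class probability. In addition, we shorten the proofs of the accompanying characterization of such losses and of the regret bounds for two hinge-like losses.

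\section{Introduction}

A classifier with $m\ge2$ classes is usually judged by its misclassification rate, but fitted by minimizing a more tractable surrogate loss $L$. A regret bound connects the two criteria: it limits the excess misclassification rate in terms of the excess risk under $L$. For the multi-class hinge-like losses of \cite{lee2004} and \cite{duchi2018}, the bound is linear. After suitable scaling, these losses also have the same minimum risk, or generalized entropy, as the zero-one loss.

\cite{tan2020} proved that the second property implies the first. Their general regret bound (Proposition~9; we use the numbering of the preprint throughout) states that every loss with the zero-one entropy satisfies
\begin{align}
\text{zero-one regret}\ \le\ m\times\text{regret under }L, \label{eq:informal}
\end{align}
provided that the predicted class is one with the smallest loss. No convexity, symmetry or continuity is assumed. The purpose of this article is to prove this result in its full generality by a simpler argument.

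\vspace{.1in}\textbf{Summary of main results.}
Proposition~\ref{pro:main} is the bound (\ref{eq:informal}). Its original proof has three stages. Hyperplane separation first shows that every vector of loss values dominates a point of a certain polytope. A boundary and exchange argument then shows that this point can be chosen without changing the predicted class. Finally, the bound is verified on the polytope. Our proof leaves the loss values alone and changes the class probabilities, by one explicit formula. It needs none of the three stages, no lemma and no case distinction. It also gives a constant free of $m$ when the most probable class has substantial probability (Corollary~\ref{cor:refined}).

Section~\ref{sec:hinge}, on which the main proof does not depend, concerns the question of which losses have the required entropy. There we give short proofs of the characterization of such losses by Tan and Zhang (Proposition~\ref{pro:manifold}) and of the entropy identities and regret bounds for their two hinge-like losses (Proposition~\ref{pro:hinge}). Their results on proper scoring rules are not considered.

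\vspace{.1in}\textbf{Related work.}
The factor $m$ was obtained for specific losses by \cite{duchi2018}, and for the max-min margin loss by \cite{nowak2020}. In the latter work, as in our proof, the factor arises because a most probable class has probability at least $1/m$. \cite{finocchiaro2022} relate equality of entropies to embeddings of discrete losses, and \cite{frongillo2021} obtain linear bounds for all consistent polyhedral losses, with constants depending on the loss and the link.

The closest alternative approach uses randomized predictions. \citet[Theorem~1.16]{gopalan2026} show that the entropy of a loss determines whether the loss dominates the expected target loss of some randomized prediction. \cite{cao2025} bound the regret of a randomized prediction for a family of Fenchel--Young losses, and then pass to its most likely value. Together these ideas lead to (\ref{eq:informal}), along much the same lines as the original proof. Remark~\ref{rem:rounding} gives the shortest form of that approach we could find, for comparison.

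Comparison with a distribution under which two classes tie is an old device in the study of calibration. See \cite{bartlett2006} and \cite{reid2011} for two classes, and \cite{pires2016} for several. Tan and Zhang use a related interpolation for proper scoring rules. Our contribution is the particular tie used in (\ref{eq:q}), and the observation that it yields the whole bound. We are not aware of an earlier proof of this form.

\vspace{.1in}\textbf{Notation.}
We write $[m]=\{1,\ldots,m\}$ and $b_+=\max(b,0)$. In $\bbR^m$, the all-ones vector is $1_m$, the standard basis is $e_1,\ldots,e_m$, and the set of probability vectors is $\Delta_m$. For $\eta\in\Delta_m$, let $\eta_{\max}=\max_j\eta_j$. Inequalities between vectors are componentwise.

\section{Background}

\subsection{Risks, entropies and regrets}

A loss assigns a value $L(j,\gamma)\in\bbR\cup\{\infty\}$ to each class $j\in[m]$ and each action $\gamma$ in an arbitrary nonempty set $\mathcal A$. We use the convention $0\cdot\infty=0$. For class probabilities $\eta\in\Delta_m$, the risk, the generalized entropy \citep{grunwald2004} and the regret are
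\begin{align*}
R_L(\eta,\gamma)=\sum_{j=1}^m\eta_jL(j,\gamma),\qquad
H_L(\eta)=\inf_{\gamma\in\mathcal A}R_L(\eta,\gamma),\qquad
B_L(\eta,\gamma)=R_L(\eta,\gamma)-H_L(\eta).
\end{align*}
When covariates are present, $\eta$ is the conditional distribution of the label. The linear bounds below can then be averaged over the covariates.

\subsection{Classification losses and calibration}

Under the zero-one loss, a score vector $v$ predicts a class $l$ at which $v_l$ is largest, with ties broken in any way. The risk is $1-\eta_l$, so the entropy and regret are
\begin{align*}
H^{\zo}(\eta)=1-\eta_{\max},\qquad B^{\zo}(\eta,v)=\eta_{\max}-\eta_l.
\end{align*}
A prediction mapping $\sigma$ turns each action into a score vector. The loss $L$ is classification calibrated with $\sigma$ \citep{zhang2004,tewari2007} if, whenever $\eta_l<\eta_{\max}$,
\begin{align}
\inf\Big\{B_L(\eta,\gamma):\ \gamma\in\mathcal A,\ \sigma_l(\gamma)=\max_j\sigma_j(\gamma)\Big\}>0. \label{eq:calibration}
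\end{align}

In Proposition~\ref{pro:hinge}(ii) only, we allow a cost $c_{jk}\ge0$ for predicting $k$ when the class is $j$, with $c_{jj}=0$. If $C_k$ is the $k$th column of $C=(c_{jk})$, the entropy is $H^{\cw}(\eta)=\min_k\eta^\T C_k$, and the regret is $B^{\cw}(\eta,v)=\eta^\T C_l-H^{\cw}(\eta)$.

\section{General regret bound} \label{sec:main}

The following is Proposition~9 of \cite{tan2020}. The prediction mapping is
\begin{align*}
\sigma_L(\gamma)=(-L(1,\gamma),\ldots,-L(m,\gamma))^\T,
\end{align*}
which predicts a class with the smallest loss.

\begin{pro} \label{pro:main}
Let $L$ be any loss with $H_L=H^{\zo}$ on $\Delta_m$. Then for all $\eta\in\Delta_m$ and $\gamma\in\mathcal A$, however ties are broken,
\begin{align}
\frac1m\,B^{\zo}(\eta,\sigma_L(\gamma))\le B_L(\eta,\gamma). \label{eq:main}
\end{align}
In particular, $L$ is classification calibrated with $\sigma_L$.
\end{pro}

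\begin{prf}
Let $l$ be any minimizer of $L(j,\gamma)$ over $j$, and let $\delta=\eta_{\max}-\eta_l$ be its zero-one regret. Define
\begin{align}
q=\frac{\eta+\delta e_l}{1+\delta}\in\Delta_m. \label{eq:q}
\end{align}
A largest component of $q$ is $q_l=\eta_{\max}/(1+\delta)$, so $q_l\ge1/m$. The risk $R_L(q,\gamma)$ is a weighted average of $R_L(\eta,\gamma)$ and the smallest loss $L(l,\gamma)\le R_L(\eta,\gamma)$. Hence
\begin{align*}
R_L(\eta,\gamma)\ \ge\ R_L(q,\gamma)\ \ge\ H_L(q)\ =\ 1-q_l.
\end{align*}
Subtracting $H_L(\eta)=1-(1+\delta)q_l$ gives $B_L(\eta,\gamma)\ge\delta q_l\ge\delta/m$. This is (\ref{eq:main}), and it shows that the infimum in (\ref{eq:calibration}) is at least $(\eta_{\max}-\eta_l)/m$.
\end{prf}

Stopping before the last inequality gives a stronger bound.

\begin{cor} \label{cor:refined}
In the setting of Proposition~\ref{pro:main}, let $\delta=B^{\zo}(\eta,\sigma_L(\gamma))$. Then
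\begin{align*}
\delta\ \le\ \frac{1+\delta}{\eta_{\max}}\,B_L(\eta,\gamma)\ \le\ \min\Big(m,\ 1+\frac1{\eta_{\max}}\Big)B_L(\eta,\gamma).
\end{align*}
\end{cor}

\begin{prf}
The first inequality is $\delta q_l\le B_L(\eta,\gamma)$. The second follows from $q_l\ge1/m$ and $\delta\le\eta_{\max}$.
\end{prf}

For example, if some class has probability at least $1/2$, then the factor is at most $3$, whatever the number of classes.

\begin{rem}
Both constants in Corollary~\ref{cor:refined} are attained. The loss $L(j,\lambda)=1-\lambda_j$, with $\lambda\in\Delta_m$, has entropy $H^{\zo}$. For $1\le r\le m-1$, let $\eta$ be uniform on $\{1,\ldots,r\}$ and $\lambda$ uniform on $\{1,\ldots,r+1\}$, and break the tie in favor of class $r+1$. Then $\delta=1/r$ and $B_L(\eta,\lambda)=1/r-1/(r+1)$. The ratio of the two regrets is $r+1=1+1/\eta_{\max}$, which equals $m$ for $r=m-1$.
\end{rem}

\section{Losses with the zero-one entropy} \label{sec:hinge}

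In this section, losses are real-valued. The proofs of the three results are given in the Supplement.

\subsection{Characterization}

Checking the hypothesis of Proposition~\ref{pro:main} is made easier by the following elementary lemma. The equivalence of (a) and (c) is contained in \citet[Proposition~8]{tan2020} and its proof; see also \cite{gopalan2026}.

\begin{lem} \label{lem:test}
For $z\in\bbR^m$, the following are equivalent:
\begin{itemize}
\item[(a)] $\eta^\T z\ge H^{\zo}(\eta)$ for all $\eta\in\Delta_m$;
\item[(b)] $\sum_{j=1}^m(1-z_j)_+\le1$;
\item[(c)] $z\ge1_m-\lambda$ for some $\lambda\in\Delta_m$.
\end{itemize}
\end{lem}

Let $\mathcal S_L$ be the closed convex hull of the loss vectors $(L(1,\gamma),\ldots,L(m,\gamma))^\T$, $\gamma\in\mathcal A$, and let $\mathcal S^{\zo}=\{1_m-\lambda:\lambda\in\Delta_m\}$. Lemma~\ref{lem:test} leads to Proposition~8 of \cite{tan2020} without a separation theorem.

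\begin{pro} \label{pro:manifold}
The identity $H_L=H^{\zo}$ holds if and only if $\mathcal S^{\zo}\subset\mathcal S_L\subset\mathcal S^{\zo}+\bbR_+^m$.
\end{pro}

\begin{rem} \label{rem:rounding}
Lemma~\ref{lem:test} also streamlines the earlier approach to (\ref{eq:main}). Let $z$ be the loss vector of $\gamma$, with smallest component $z_l$. First, deduce (b) from the entropy identity. Second, set $\lambda_j=(1-z_j)_+$ for $j\ne l$ and give the remaining mass to $l$. By (b), we have $\lambda\in\Delta_m$, $z\ge1_m-\lambda$ and $\lambda_l=\max_j\lambda_j$. Third, bound $B_L(\eta,\gamma)$ below by $\sum_j\lambda_j(\eta_{\max}-\eta_j)$, and keep only the $l$th term. Even in this form, the approach must prove a structural property of the loss and construct a randomized prediction compatible with $\sigma_L$. The proof in Section~\ref{sec:main} does neither.
\end{rem}

\subsection{Two hinge-like losses}

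For $\tau\in\bbR^{m-1}$, define $\tilde\tau,\tau^\dag\in\bbR^m$ by appending to $\tau$ the components $\tilde\tau_m=1-\sum_{k<m}\tau_k$ and $\tau^\dag_m=1-\sum_{k<m}\tau_{k+}$, respectively. The two losses introduced by \cite{tan2020} can be written as
\begin{align}
L^{\mathrm{zo4}}(j,\tau)&=1-\tilde\tau_j+\max_{A\subset[m]:\,j\in A}\frac{\sum_{i\in A}\tilde\tau_i-1}{|A|}, \label{eq:zo4}\\
L^{\mathrm{cw3}}(j,\tau)&=\sum_{k<m}c_{jk}\tau_{k+}+c_{jm}\big(\tau^\dag_m+\tau_{j+}-\tau_j\big)_+, \label{eq:cw3}
\end{align}
where the last term of (\ref{eq:cw3}) is omitted for $j=m$. The original definition of $L^{\mathrm{zo4}}$ uses sorted components. It agrees with (\ref{eq:zo4}) because the best set $A$ of a given size consists of $j$ and the indices of the largest other components, and $A=[m]$ contributes $0$.

The next result collects the entropy identities and regret bounds in their Propositions~5--7. The form (\ref{eq:zo4}) removes the need for the iterative construction used there for $L^{\mathrm{zo4}}$.

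\begin{pro} \label{pro:hinge}
The following hold for all $\eta\in\Delta_m$ and $\tau\in\bbR^{m-1}$.
\begin{itemize}
\item[(i)] $H_{L^{\mathrm{zo4}}}=H^{\zo}$, and $m^{-1}B^{\zo}(\eta,\tilde\tau)\le B_{L^{\mathrm{zo4}}}(\eta,\tau)$.
\item[(ii)] $H_{L^{\mathrm{cw3}}}=H^{\cw}$, and $m^{-1}B^{\cw}(\eta,\tau^\dag)\le B_{L^{\mathrm{cw3}}}(\eta,\tau)$.
\end{itemize}
\end{pro}

\section{Conclusion}

The general regret bound follows from one fact: shifting probability toward the class with the smallest loss cannot increase the risk. For an arbitrary loss, the same fact gives $R_L(\eta,\gamma)\ge H_L((1-t)\eta+te_l)$ for all $t\in[0,1]$. For the zero-one entropy, choosing $t$ to produce a tie already gives the optimal constant. Whether an equally direct choice of distribution exists for general cost matrices is left open.

\begin{thebibliography}{99}

\bibitem[\'Avila Pires and Szepesv\'ari(2016)]{pires2016}
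\'Avila Pires, B. and Szepesv\'ari, C. (2016). Multiclass classification calibration functions. arXiv:1609.06385.

\bibitem[Bartlett et al.(2006)]{bartlett2006}
Bartlett, P.L., Jordan, M.I., and McAuliffe, J.D. (2006). Convexity, classification, and risk bounds. {\it Journal of the American Statistical Association}, 101, 138--156.

\bibitem[Cao et al.(2025)]{cao2025}
Cao, Y., Bao, H., Feng, L., and An, B. (2025). Establishing linear surrogate regret bounds for convex smooth losses via convolutional Fenchel--Young losses. {\it Advances in Neural Information Processing Systems}. arXiv:2505.09432.

\bibitem[Duchi et al.(2018)]{duchi2018}
Duchi, J., Khosravi, K., and Ruan, F. (2018). Multiclass classification, information, divergence and surrogate risk. {\it Annals of Statistics}, 46, 3246--3275.

\bibitem[Finocchiaro et al.(2022)]{finocchiaro2022}
Finocchiaro, J., Frongillo, R.M., and Waggoner, B. (2022). An embedding framework for the design and analysis of consistent polyhedral surrogates. arXiv:2206.14707.

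\bibitem[Frongillo and Waggoner(2021)]{frongillo2021}
Frongillo, R. and Waggoner, B. (2021). Surrogate regret bounds for polyhedral losses. {\it Advances in Neural Information Processing Systems}. arXiv:2110.14031.

\bibitem[Gopalan et al.(2026)]{gopalan2026}
Gopalan, P., Prabhakaran, M., and Tankala, P. (2026). Universal hardness from masking channels. arXiv:2611.05296.

\bibitem[Gr\"unwald and Dawid(2004)]{grunwald2004}
Gr\"unwald, P.D. and Dawid, A.P. (2004). Game theory, maximum entropy, minimum discrepancy and robust Bayesian decision theory. {\it Annals of Statistics}, 32, 1367--1433.

\bibitem[Lee et al.(2004)]{lee2004}
Lee, Y., Lin, Y., and Wahba, G. (2004). Multicategory support vector machines: Theory and application to the classification of microarray data and satellite radiance data. {\it Journal of the American Statistical Association}, 99, 67--81.

\bibitem[Nowak-Vila et al.(2020)]{nowak2020}
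Nowak-Vila, A., Bach, F., and Rudi, A. (2020). Consistent structured prediction with max-min margin Markov networks. {\it International Conference on Machine Learning}. arXiv:2007.01012.

\bibitem[Reid and Williamson(2011)]{reid2011}
Reid, M.D. and Williamson, R.C. (2011). Information, divergence and risk for binary experiments. {\it Journal of Machine Learning Research}, 12, 731--817.

\bibitem[Tan and Zhang(2020)]{tan2020}
Tan, Z. and Zhang, X. (2020). On loss functions and regret bounds for multi-category classification. arXiv:2005.08155. Journal version in {\it IEEE Transactions on Information Theory}, 68(8), 2022.

\bibitem[Tewari and Bartlett(2007)]{tewari2007}
Tewari, A. and Bartlett, P.L. (2007). On the consistency of multiclass classification methods. {\it Journal of Machine Learning Research}, 8, 1007--1025.

\bibitem[Zhang(2004)]{zhang2004}
Zhang, T. (2004). Statistical analysis of some multi-category large margin classification methods. {\it Journal of Machine Learning Research}, 5, 1225--1251.

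\end{thebibliography}

\clearpage
\setcounter{section}{0}
\renewcommand{\thesection}{\Roman{section}}

\begin{center}
{\Large Supplementary Material}
\end{center}

\section{Proofs of results in Section~\ref{sec:hinge}}

\begin{prf}[Proof of Lemma~\ref{lem:test}]
Assume (a), and let $A=\{j:z_j<1\}$. If $A$ is empty, (b) is trivial. Otherwise, taking $\eta$ uniform on $A$ gives $\sum_{j\in A}z_j\ge|A|-1$, which is (b). Given (b), increase one of the numbers $(1-z_j)_+$ until they sum to $1$. The resulting vector $\lambda$ satisfies (c). Given (c), we have $\eta^\T z\ge1-\eta^\T\lambda\ge1-\eta_{\max}$, which is (a).
\end{prf}

\begin{prf}[Proof of Proposition~\ref{pro:manifold}]
By linearity and continuity, $H_L(\eta)=\inf_{z\in\mathcal S_L}\eta^\T z$. Hence, by Lemma~\ref{lem:test}, the second inclusion is equivalent to $H_L\ge H^{\zo}$. The first inclusion implies $H_L\le H^{\zo}$, because $1_m-e_k\in\mathcal S^{\zo}$ for each $k$. It remains to derive the first inclusion from $H_L=H^{\zo}$.

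Fix $k$ and take $\eta=(1_m+e_k)/(m+1)$. By the second inclusion, each $z\in\mathcal S_L$ has the form $1_m-\lambda+b$ with $\lambda\in\Delta_m$ and $b\ge0$. Then
\begin{align*}
\eta^\T z-H^{\zo}(\eta)=\frac{1-\lambda_k}{m+1}+\eta^\T b.
\end{align*}
Choose a sequence in $\mathcal S_L$ along which the left side tends to $0$. Both terms on the right are nonnegative, and every $\eta_j$ is positive, so $\lambda\to e_k$ and $b\to0$. Since $\mathcal S_L$ is closed, it contains $1_m-e_k$. This holds for every $k$, and convexity gives $\mathcal S^{\zo}\subset\mathcal S_L$.
\end{prf}

\begin{prf}[Proof of Proposition~\ref{pro:hinge}(i)]
Let $z_j=L^{\mathrm{zo4}}(j,\tau)$ and $A=\{j:z_j<1\}$. For each $j\in A$, using this set in (\ref{eq:zo4}) gives
\begin{align*}
1-z_j\le\tilde\tau_j-\frac{\sum_{i\in A}\tilde\tau_i-1}{|A|}.
\end{align*}
Summing over $j\in A$ yields Lemma~\ref{lem:test}(b), so $H_{L^{\mathrm{zo4}}}\ge H^{\zo}$. Equality holds because $z=1_m-e_k$ when $\tilde\tau=e_k$.

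By Proposition~\ref{pro:main}, it now suffices to show that $\tilde\tau_l\ge\tilde\tau_j$ implies $z_l\le z_j$. Rewrite (\ref{eq:zo4}) as
\begin{align*}
z_j=1+\max_{A\ni j}\frac{\sum_{i\in A}(\tilde\tau_i-\tilde\tau_j)-1}{|A|}.
\end{align*}
Take a set attaining the maximum for $z_l$. If it does not contain $j$, replace its element $l$ by $j$. In either case, the resulting set is admissible for $z_j$, has the same size, and gives a numerator at least as large. Hence $z_l\le z_j$.
\end{prf}

\begin{prf}[Proof of Proposition~\ref{pro:hinge}(ii)]
Let $\mu_k=(\tau^\dag_k)_+$ for $k\in[m]$. Since $\mu_m\ge1-\sum_{k<m}\mu_k$, we have $1_m^\T\mu\ge1$. Thus $\lambda=\mu/(1_m^\T\mu)\in\Delta_m$ satisfies $\lambda\le\mu$. By (\ref{eq:cw3}), together with $\tau_{j+}\ge\tau_j$ and $c_{mm}=0$,
\begin{align*}
L^{\mathrm{cw3}}(j,\tau)\ge(C\mu)_j\ge(C\lambda)_j,\qquad j\in[m].
\end{align*}
Therefore $R_{L^{\mathrm{cw3}}}(\eta,\tau)\ge\sum_k\lambda_k\,\eta^\T C_k\ge H^{\cw}(\eta)$. The loss vector equals $C_k$ when $\tau^\dag=e_k$, so $H_{L^{\mathrm{cw3}}}=H^{\cw}$.

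The last step is as in \cite{tan2020}. If $\tau^\dag_l$ is a largest component of $\tau^\dag$, then $\lambda_l=\max_k\lambda_k\ge1/m$. Hence
\begin{align*}
B_{L^{\mathrm{cw3}}}(\eta,\tau)\ge\sum_{k=1}^m\lambda_k\{\eta^\T C_k-H^{\cw}(\eta)\}\ge\frac1m\,B^{\cw}(\eta,\tau^\dag),
\end{align*}
because all terms in the sum are nonnegative.
\end{prf}

\end{document}
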